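# Thermodynamics of gluon plasma: exact conditions for a subluminal quasiparticle description

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which equations of state can be described by quasiparticles with an arbitrary temperature dependent dispersion relation whose group velocity does not exceed the speed of light. Starting from the $q$-potential, we obtain necessary and sufficient conditions on the bag function $B(T)$ in closed form. We also construct a model that reproduces exactly any equation of state with positive pressure and interaction measure. In this model the pressure, energy density and entropy density all keep their ideal gas form, and the first law is unchanged. Such a description can be subluminal if and only if a gap $\Delta(T)$, read off from the pressure alone, does not increase with temperature. Published SU(3) lattice data meet this condition up to about $4T_c$ and violate it at higher temperatures. At weak coupling, any finite set of subluminal, timelike Bose or Fermi branches needs $B\le-\frac13(P_{SB}-P)$ to leading order, where $P_{SB}$ is the Stefan–Boltzmann pressure. The constant $\frac13$ is optimal.

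## I. Introduction

Quasiparticle models replace the interacting quark-gluon plasma by an ideal gas whose single particle energies depend on the medium. The usual choice is $\omega=\sqrt{k^2+m^2(T)}$, with a thermal mass fitted to lattice data [1,2]. Because $\omega$ depends on $T$, the ideal gas expressions for the pressure, energy and entropy are in general incompatible with the first law.

Gorenstein and Yang [3] restored consistency by keeping the ideal entropy and adding a bag function $B(T)$ to the energy. Bannur [4] kept the ideal energy instead, and Gardim and Steffens [5] placed such schemes in a common framework. Ma et al. [6] studied the consistency condition for momentum dependent masses. Kadam [7], using the $q$-potential, kept both the ideal energy and the ideal entropy, at the price of an extra term in the first law. A later finite density model by the same author uses the ordinary first law with a background term [8]. Other authors have matched the lattice data with an effective fugacity [9], a temperature dependent degeneracy [10] or a continuous mass distribution [11], for which inequalities are also known [12].

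Here we leave the dispersion relation arbitrary, apart from a bound on the group velocity, and find all the bag functions compatible with a given equation of state. In particular we show that the ideal energy and entropy of Ref. [7] can be kept with the ordinary first law. We also find exactly when this requires superluminal quasiparticles. To our knowledge these conditions are new.

Sec. II contains the general derivation. Sec. III applies it to the weakly coupled plasma and to SU(3) lattice data, and Sec. IV gives our conclusions.

## II. Quasiparticle model

Consider a gas at zero chemical potential with degeneracy $g$ and an isotropic dispersion relation $\omega(k,T)\ge0$, continuous in $k>0$. Let $n(u)=1/(e^u-\eta)$, with $\eta=1$ for bosons and $\eta=-1$ for fermions. The $q$-potential [13] gives the ideal gas quantities

$$
P_{id}=\frac{Tq}{V}=-\frac{\eta gT}{2\pi^2}\int_0^\infty dk\,k^2\ln\left(1-\eta e^{-\omega/T}\right), \tag{1}
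$$

$$
\varepsilon_{id}=\frac{g}{2\pi^2}\int_0^\infty dk\,k^2\,\omega\, n(\omega/T),\qquad s_{id}=\frac{\varepsilon_{id}+P_{id}}{T}, \tag{2}
$$

which we assume to be finite. A quasiparticle model with bag function $B(T)$ is defined as in Ref. [3]:

$$
s=s_{id},\qquad P=P_{id}-B,\qquad \varepsilon=\varepsilon_{id}+B. \tag{3}
$$

An equation of state is a twice continuously differentiable function $P(T)$, with $s=dP/dT$ and $\varepsilon=Ts-P$. It therefore obeys the ordinary first law $d\varepsilon=T\,ds$. The model reproduces it if and only if, at each temperature,

$$
s_{id}=\frac{dP}{dT},\qquad P_{id}=P+B. \tag{4}
$$

No further consistency condition has to be imposed. Where $\omega$ is differentiable in $T$, Eq. (4) implies the Gorenstein–Yang relation

$$
\frac{dB}{dT}=-\frac{g}{2\pi^2}\int_0^\infty dk\,k^2\,n(\omega/T)\,\frac{\partial\omega}{\partial T}. \tag{5}
$$

The energy and entropy are both ideal precisely when $B=0$. For a thermal mass, $\partial\omega/\partial T$ has the same sign at all momenta, so $B=0$ forces $m$ to be constant. This is the obstacle met in Ref. [7]. It disappears if $\partial\omega/\partial T$ may change sign with $k$.

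We call a dispersion relation *subluminal* if

$$
\omega(k')-\omega(k)\le k'-k\qquad\text{for all }k'>k, \tag{6}
$$

and *timelike* if $\omega(k)\ge k$. Both properties hold for $\omega=\sqrt{k^2+m^2(k,T)}$ whenever $m^2\ge0$ does not increase with $k$. For undamped modes, a subluminal group velocity is a necessary consequence of microcausality, although not a sufficient condition for it [14,15]. The timelike property is a separate assumption, and we state where it is used.

We write $p=P/T^4$, $\sigma=s/T^3$ and $A=g/\pi^2$. The massless gas has $p=p_{SB}$ and $\sigma=\sigma_{SB}=4p_{SB}$. At fixed $T$, define

$$
K_u=\{\kappa>0:\ \omega(\kappa T)\le uT\},\qquad r(u)^3=3\int_{K_u}\kappa^2\,d\kappa. \tag{7}
$$

Thus $r(u)$ is the radius of a sphere that holds as many states as there are below the energy $uT$. We use the identities

$$
-\eta\ln(1-\eta e^{-z})=\int_z^\infty n\,du,\qquad z\,n(z)+\int_z^\infty n\,du=-\int_z^\infty u\,n'\,du.
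$$

Exchanging the order of integration in Eqs. (1) and (2) then gives

$$
p_{id}=\frac A6\int_0^\infty r^3\,n\,du,\qquad \sigma_{id}=\frac A6\int_0^\infty r^3\,n\,w\,du,\qquad w(u)=\frac{u}{1-\eta e^{-u}}. \tag{8}
$$

For both statistics, $w$ is positive and strictly increasing on $u>0$.

This form allows us to compare two spectra by the standard single crossing argument [16]. Suppose that $r_1\le r_2$ for $u<u_*$ and $r_1\ge r_2$ for $u>u_*$, where $u_*>0$. Then

$$
(\sigma_1-\sigma_2)-w(u_*)(p_1-p_2)=\frac A6\int_0^\infty (r_1^3-r_2^3)\,[w-w(u_*)]\,n\,du\ \ge\ 0. \tag{9}
$$

Equality holds only if $r_1=r_2$ almost everywhere. Hence, at equal entropy, $p_1\le p_2$.

Condition (6) restricts how slowly $r$ can grow. Let $K_u$ be nonempty and $t>0$. If $\kappa\in K_u$, then Eq. (6) gives $[\kappa,\kappa+t]\subset K_{u+t}$. Since $r(u+t)$ is finite, $K_u$ is bounded. By continuity it has a largest element $b$, and $b\ge r(u)$. The set $K_{u+t}$ contains both $K_u$ and $(b,b+t]$, so

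$$
r(u+t)^3\ge r(u)^3+(b+t)^3-b^3\ge[r(u)+t]^3. \tag{10}
$$

We now introduce two reference spectra. Let

$$
L_j(x)=\frac1{(j-1)!}\int_x^\infty(u-x)^{j-1}n\,du=\eta\,\mathrm{Li}_j(\eta e^{-x}),\qquad L_j'=-L_{j-1}. \tag{11}
$$

The *gapped* spectrum $\omega=k+xT$ has $r=r_+(u)=\max(u-x,0)$, and

$$
p_{id}=AL_4(x),\qquad \sigma_{id}=A[4L_4(x)+xL_3(x)]. \tag{12}
$$

The *flat* spectrum $\omega=\max(k,yT)$ has $r=r_-(u)=u\,\theta(u-y)$, and

$$
p_{id}=\frac A6\int_y^\infty u^3n\,du,\qquad \sigma_{id}=4p_{id}+\frac A6\,y^4n(y). \tag{13}
$$

By Eq. (8), the pressure and entropy of each spectrum fall strictly from their Stefan–Boltzmann values to zero as $x$ or $y$ runs from $0$ to $\infty$. Eliminating $x$ from Eq. (12) defines an increasing function $p_+(\sigma)$ on $[0,\sigma_{SB}]$. Eliminating $y$ from Eq. (13) defines $p_-(\sigma)$ in the same way.

Take any subluminal spectrum with entropy $0<\sigma<\sigma_{SB}$, and the gapped spectrum with the same entropy. If $r(u_1)>r_+(u_1)$, then Eq. (10) gives, for all $u>u_1$,

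$$
r(u)\ge r(u_1)+u-u_1>r_+(u).
$$

The set on which $r>r_+$ is therefore empty or a half line. If it is empty, the equality of the entropies forces $r=r_+$ almost everywhere. If it is a half line, the same equality shows that it starts at some $u_*>0$, and Eq. (9) applies. In both cases $p_{id}\le p_+(\sigma)$.

Next take any timelike spectrum, so that $r(u)\le u$, and the flat spectrum with the same entropy. Then $r_-\le r$ for $u<y$ and $r_-\ge r$ for $u>y$, and Eq. (9) applies again. We have obtained

$$
p_{id}\le p_+(\sigma)\quad\text{(subluminal)},\qquad p_{id}\ge p_-(\sigma)\quad\text{(timelike)}. \tag{14}
$$

To show that there are no other restrictions, we need the ratios $R_j(x)=xL_{j-1}(x)/L_j(x)$ for $j=3,4$. An integration by parts gives $j+R_j=\langle w\rangle$, where the average is taken with the weight $(u-x)^{j-1}n(u)$ on $u>x$. Differentiating this average,

$$
R_j'(x)=(j-1)\,\mathrm{Cov}\left(w(u),\,-\frac1{u-x}\right)>0\qquad(x>0), \tag{15}
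$$

because both functions increase strictly with $u$. Since $R_j(0)=0$ and $R_j\sim x$ at large $x$, each $R_j$ maps $(0,\infty)$ onto itself with a smooth inverse.

Now consider quasiparticles with a gap and a velocity,

$$
\omega(k,T)=x(T)\,T+v(T)\,k. \tag{16}
$$

Their pressure and entropy are those of Eq. (12) divided by $v^3$. Any prescribed pair with $0<p_{id}<\sigma/4$ is therefore obtained from the unique parameters

$$
x=R_4^{-1}\left(\frac{\sigma}{p_{id}}-4\right),\qquad v^3=\frac{A[4L_4(x)+xL_3(x)]}{\sigma}. \tag{17}
$$

The factor $v^{-3}$ acts like the effective degeneracy of Ref. [10], although $g$ is fixed here.

Let $x_+$ be the solution of Eq. (12) at the entropy $\sigma$. Then $v\le1$ holds exactly when $x\ge x_+$. By Eq. (15) this is equivalent to $\sigma/p_{id}\ge\sigma/p_+(\sigma)$. So Eq. (16) realizes every value $0<p_{id}\le p_+(\sigma)$ with a subluminal spectrum.

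For the timelike case we use

$$
\omega(k,T)=\max(yT,\ k+xT),\qquad 0\le x\le y, \tag{18}
$$

which is subluminal and timelike and has $r=(u-x)\,\theta(u-y)$. Fix $x\in[0,x_+]$. As $y$ grows from $x$, the entropy falls strictly from a value not smaller than $\sigma$ to zero. It equals $\sigma$ at a unique $y(x)$, which is continuous in $x$.

If $x_1<x_2$, then $y(x_1)>y(x_2)$, and Eq. (9) with $u_*=y(x_1)$ gives $p_1<p_2$. The end points $x=0$ and $x=x_+$ are the flat and gapped spectra. Hence every value in $[p_-(\sigma),p_+(\sigma)]$ is taken exactly once.

The map $(x,y)\mapsto(p_{id},\sigma)$ is continuous and one to one, and $\sigma\to0$ uniformly as $y\to\infty$. Its inverse is therefore continuous. Combining these constructions with Eqs. (4) and (14), we arrive at the following.

**Result 1.** *Let an equation of state satisfy $0<\sigma<\sigma_{SB}$ on a temperature interval, and define*

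$$
B_\pm(T)=T^4p_\pm(\sigma(T))-P(T). \tag{19}
$$

*A continuous function $B(T)$ is the bag function of a subluminal model of this equation of state if and only if $-P<B\le B_+$. It is the bag function of a subluminal and timelike model if and only if*

$$
B_-(T)\le B(T)\le B_+(T). \tag{20}
$$

*The models can be taken in the forms (16) and (18) respectively, with parameters continuous in $T$.*

The case $B=0$ has a simpler criterion. Suppose that $0<p<p_{SB}$, and define two energies $\Delta(T)$ and $M(T)$ from the pressure alone:

$$
p(T)=AL_4(\Delta/T)=\frac A6\int_{M/T}^\infty u^3n\,du. \tag{21}
$$

The quantity $e^{-\Delta/T}$ is the effective fugacity of Ref. [9]. Let $\sigma_\Delta$ be given by Eq. (12) at $x=\Delta/T$, and $\sigma_M$ by Eq. (13) at $y=M/T$. Multiplying Eq. (21) by $T^4$ and differentiating gives

$$
\sigma-\sigma_\Delta=-AL_3(x)\frac{d\Delta}{dT},\qquad \sigma-\sigma_M=-\frac A6\,y^3n(y)\frac{dM}{dT}. \tag{22}
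$$

Since $p_\pm$ are increasing, $p\le p_+(\sigma)$ means $\sigma\ge\sigma_\Delta$, and $p\ge p_-(\sigma)$ means $\sigma\le\sigma_M$. Together with Eq. (17) at $p_{id}=p$, this proves the next result.

**Result 2.** *Every equation of state with $\varepsilon>3P>0$ is reproduced exactly by Eqs. (16) and (17), with ideal pressure, energy and entropy and the ordinary first law. If $0<p<p_{SB}$ and $0<\sigma<\sigma_{SB}$, a subluminal model with $B=0$ exists if and only if*

$$
\frac{d\Delta}{dT}\le0,\qquad\text{that is,}\qquad \frac{\varepsilon-3P}{T^4}\ge A\,\frac{\Delta}{T}\,L_3\!\left(\frac\Delta T\right). \tag{23}
$$

*In that case Eq. (16) is such a model. A subluminal and timelike model with $B=0$ exists if and only if, in addition, $dM/dT\ge0$.*

So far all $g$ states share one dispersion relation. We finally allow any finite set of subluminal, timelike branches of either statistics, with integer degeneracies. This covers longitudinal gluons, quarks and undamped bound states. The number of branches may depend on $T$, and we split them so that each has $g=1$.

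A Bose branch then has entropy between $0$ and $\sigma_0=2\pi^2/45$, and a Fermi branch between $0$ and $7\sigma_0/8$. By Eq. (14), branch $i$ has pressure at most $f(\sigma_i)$, where $f$ denotes $p_+$ for $g=1$ and the appropriate statistics. From Eq. (12),

$$
\frac{df}{d\sigma}=\frac{L_3}{3L_3+xL_2}=\frac1{3+R_3(x)}. \tag{24}
$$

Since $x$ falls as $\sigma$ rises, Eq. (15) shows that $f$ is strictly convex. Its slope at the upper end point is $1/3$, and $f=\sigma/4$ at both end points.

Suppose that two branches have entropies strictly inside their ranges. The sum of their values of $f$ is a convex function of the entropy moved from one to the other. We can therefore move entropy until one of them reaches an end point, without lowering this sum. Repeating the step leaves at most one branch inside its range. Calling its entropy $\sigma'$, we find for the whole gas

$$
p_{id}\le\frac\sigma4-h(\sigma'),\qquad h(\sigma')=\frac{\sigma'}4-f(\sigma'). \tag{25}
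$$

Here $\sigma-\sigma'$ is an integer multiple of $\sigma_0/8$. The function $h$ is positive inside its range and vanishes at the end points.

If all branches are bosonic, $\sigma-\sigma'$ is a multiple of $\sigma_0$. The bound (25) is then the pressure of $J$ massless branches and one gapped branch, where $J$ is the integer part of $\sigma/\sigma_0$. The argument leading to Eq. (23) applies to this spectrum unchanged. While $p$ lies between $J\pi^2/90$ and $(J+1)\pi^2/90$, the choice $B=0$ therefore requires

$$
\frac{d\Delta_1}{dT}\le0,\qquad\text{where}\qquad p=\frac{J\pi^2}{90}+\frac{1}{\pi^2}L_4(\Delta_1/T). \tag{26}
$$

## III. Thermodynamics of gluon plasma

We first apply these bounds at high temperature, to SU(3) gauge theory with $N_f$ massless flavours. The pure gluon plasma is the case $N_f=0$. We take as input the weak coupling expansion [17],

$$
D\equiv p_{SB}-p=\frac{2\pi}3\left(1+\frac{5N_f}{12}\right)\alpha_s+O(\alpha_s^{3/2}),\qquad T\frac{dp}{dT}=O(\alpha_s^2). \tag{27}
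$$

Since $\sigma=4p+T\,dp/dT$, the entropy deficit is $\delta\equiv\sigma_{SB}-\sigma=4D+O(\alpha_s^2)$. It tends to zero from above.

The value $\sigma_{SB}=(16+21N_f/2)\,\sigma_0$ is a multiple of $\sigma_0/8$. For small $\delta$, the remaining branch in Eq. (25) thus has $\sigma'=l\sigma_0/8-\delta$. The integer $l$ obeys $1\le l\le8$ for a boson and $1\le l\le7$ for a fermion.

If $l$ takes its largest value, Eq. (24) gives $h=\delta/12+o(\delta)$. In each of the finitely many other cases, $h$ tends to a positive constant. Therefore, uniformly in the number of branches,

$$
p_{id}\le\frac{\sigma_{SB}-\delta}4-\frac\delta{12}+o(\delta)=p_{SB}-\frac\delta3+o(\delta). \tag{28}
$$

By Eq. (24), equality is reached by giving the 16 gluons a common gap and leaving the quarks massless. Inserting $B/T^4=p_{id}-p$, we obtain our last result.

**Result 3.** *If a model with finitely many subluminal, timelike branches reproduces the equation of state (27), then as $T\to\infty$*

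$$
B\le-\frac13\,(P_{SB}-P)\,[1+o(1)]=-\frac{2\pi}9\left(1+\frac{5N_f}{12}\right)\alpha_sT^4\,[1+o(1)]. \tag{29}
$$

*The constant $1/3$ cannot be improved. In particular, no such model has $B\ge0$ at high temperature.*

For the pure gluon plasma with a single branch, $g=16$, we also have the lower bound. At small $y$, Eq. (13) gives $p_{SB}-p_-\simeq\delta\simeq Ay^3/18$. To leading order, Eq. (20) becomes

$$
-2\pi\alpha_s\le\frac{B}{T^4}\le-\frac{2\pi}{9}\alpha_s. \tag{30}
$$

A thermal mass has $p_{SB}-p_{id}\simeq gm^2/(24T^2)\simeq\delta/2$. It gives $B/T^4\simeq-2\pi\alpha_s/3$, inside this window.

At lower temperatures we use the continuum SU(3) lattice results of Giusti and Pepe [18], again with $g=16$. Table I lists a selection of their data and the bounds that follow. The derived entries were evaluated by hand from the series for the polylogarithms and for the Bose integral. They can be checked by substituting $x$ and $y$ into Eqs. (12) and (13).

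**Table I.** Lattice data [18], the solutions $x$ and $y$ of Eqs. (12) and (13) at the given entropy, the bounds (19), and the gap (21). The errors on $\Delta$ are propagated from those on $p$.

| $T/T_c$ | $s/T^3$ | $P/T^4$ | $x$ | $y$ | $B_-/T^4$ | $B_+/T^4$ | $\Delta/T_c$ |
|---|---|---|---|---|---|---|---|
| 1.100 | 3.60(3) | 0.243(11) | 0.808 | 4.400 | 0.342 | 0.502 | 2.10(5) |
| 1.500 | 5.098(26) | 0.898(8) | 0.3865 | 3.250 | 0.073 | 0.258 | 0.94(1) |
| 1.700 | 5.368(26) | 1.061(7) | 0.3240 | 3.032 | −0.008 | 0.175 | 0.80(1) |
| 2.000 | 5.650(28) | 1.215(7) | 0.2619 | 2.793 | −0.071 | 0.105 | 0.68(1) |
| 3.072 | 6.065(25) | 1.434(7) | 0.1761 | 2.404 | −0.142 | 0.014 | 0.57(1) |
| 3.614 | 6.178(25) | 1.481(7) | 0.1537 | 2.287 | −0.145 | 0.002 | 0.56(2) |
| 5.111 | 6.350(25) | 1.549(6) | 0.1206 | 2.091 | −0.144 | −0.012 | 0.58(2) |
| 10.22 | 6.540(26) | 1.619(6) | 0.0850 | 1.843 | −0.131 | −0.021 | 0.75(3) |
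| 40.89 | 6.715(27) | 1.671(7) | 0.0531 | 1.559 | −0.099 | −0.016 | 1.8(2) |
| 231.3 | 6.788(27) | 1.695(7) | 0.0401 | 1.413 | −0.085 | −0.017 | 7.2(9) |

On the central values, $B_+$ is positive up to about $4T_c$. In this range Eq. (16) describes the plasma with $B=0$ and $v\le1$. At $T=2T_c$, for example, Eq. (17) gives a gap $xT\simeq1.25\,T_c$ and a velocity $v\simeq0.905$. If the spectrum must also be timelike, the range shrinks to roughly $1.7T_c<T<4T_c$, and closer to $T_c$ a positive bag function is unavoidable.

Adding the lattice errors linearly gives an uncertainty of about $0.02$ on $B_\pm/T^4$. The end points of these ranges are therefore approximate, and no single negative entry of $B_+$ is decisive.

The last column gives a much stronger test, because Eq. (23) relates different temperatures. Between $5.111T_c$ and $231.3T_c$ the gap rises from $0.58(2)T_c$ to $7.2(9)T_c$. This is about seven times the sum of the errors. The data thus exclude every single-branch subluminal model with $B=0$ on this interval.

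The last two rows also test spectra with any number of subluminal, timelike Bose branches. By Eq. (25), $B=0$ makes $p$ non-decreasing, so Eq. (26) applies with $J=15$ between these two temperatures. It gives $\Delta_1=56(11)\,T_c$ and $171(31)\,T_c$. The required monotonicity fails by more than twice the sum of the errors, as Result 3 would suggest.

## IV. Summary and conclusion

We have found all the bag functions with which a subluminal quasiparticle branch can reproduce a given equation of state below the Stefan–Boltzmann limit. The bounds are attained by explicit spectra. One of our constructions keeps the ideal energy and entropy of Ref. [7], and the ideal pressure as well. It needs no change in the first law and reproduces the equation of state exactly.

A description of this kind can be subluminal if and only if $\Delta(T)$ does not increase. For the SU(3) plasma this holds up to about $4T_c$. At asymptotically high temperature, a negative bag function of order $\alpha_sT^4$ is needed for every finite set of subluminal, timelike branches. It is therefore not an artifact of the thermal mass ansatz.

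These results assume zero chemical potential, the ideal gas entropy and sharp quasiparticles with integer degeneracies. They do not constrain models with finite widths, Polyakov loop backgrounds or continuous mass distributions. The exclusions use only a necessary condition for causality, together with the timelike property where stated. We have not shown that the spectra (16) and (18) arise as poles of a microcausal propagator, and that stronger requirement could narrow the allowed range of $B$.
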